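\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\btw{\between}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Free dimension and cost of equivalence relations: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlyakhtenko attached a microstates free dimension $\delta(R)$ to a finitely
generated measure-preserving equivalence relation $R$. He showed that it is
independent of the generators, additive over free products, at most the cost
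of $R$, and equal to the cost if $R$ is treeable. We give a short proof of
these statements. Fubini's theorem controls the volume of a set of microstates
when one generator is added, and the only generators for which anything has to
be computed are involutions. The proof uses no results on cost, and it allows
infinitely many generators.
\end{abstract}

\maketitle

\section{Introduction.}

Let $u_1,\dots,u_n$ be unitaries in a tracial von Neumann algebra which
normalize a subalgebra $B=L^\infty[0,1]$. In \cite{S}, Shlyakhtenko adapted
Voiculescu's free entropy dimension to this situation, taking as microstates
permutation matrices with unitary blocks. The resulting number
$\delta_0(u_1,\dots,u_n\btw B)$ has two variants, $\delta_0^\omega$ and
$\delta_{0,\kappa}^\omega$, in which limits are taken along ultrafilters. If the
$u_i$ implement automorphisms generating a measure-preserving equivalence
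relation $R$, one writes $\delta(R)=\delta_{0,\kappa}^\omega(u_1,\dots,u_n\btw B)$.
The main result of \cite{S} compares this number with the cost $C(R)$ of
Levitt and Gaboriau \cite{L,G}.

\begin{thm*}[Shlyakhtenko]\leavevmode
\begin{enumerate}
\item Two finite families of unitaries normalizing $B$ which are
orbit-equivalent over $B$ have the same $\delta_0$, $\delta_0^\omega$ and
$\delta_{0,\kappa}^\omega$. In particular, $\delta(R)$ depends only on $R$.
\item $\delta_{0,\kappa}^\omega$ is additive on finite families which are free with
amalgamation over $B$. In particular,
$\delta(R_1*R_2)=\delta(R_1)+\delta(R_2)$ for finitely generated $R_1,R_2$.
\item $\delta(R)\le C(R)$.
\item If $R$ is treeable, then $\delta(R)=C(R)$.
\end{enumerate}
\end{thm*}

The proof in \cite{S} first develops a calculus for free entropy with respect
to $B$: a change of variables formula, semicontinuity, a formula for
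compressions, and a comparison with scalar free entropy. It then computes the
dimension for actions of all finite cyclic groups and of $\mathbb Z$. Part (4)
is deduced from Gaboriau's theorem on the cost of free products, and part (3)
uses an auxiliary ergodic transformation free from $R$.

None of these steps is needed here. We count a finite part of a family in the
presence of the whole family, and add the generators one at a time. A new
generator never lowers the dimension. It raises the dimension by at most
$\tau(q)$ if it can be recovered from the old generators and from its own
restriction to a projection $q\in B$. Both facts are applications of Fubini's
theorem (Proposition \ref{prop:add}), and they give (1). Next we cut an arbitrary
graphing into involutions. An involution is determined by its restriction to
half of its support, so the same proposition gives (3). Its microstates can be
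written down, and a one-line bound on a density gives (4). Parts (3) and (4) are
obtained for all three variants, and Gaboriau's theorem that a treeing attains
the cost comes out as a consequence.

Besides Weyl's integration formula we quote three results, none of which
involves $B$: asymptotic freeness of Haar unitaries \cite{V}, the large
deviation lower bound for their eigenvalues \cite{HP}, and the formula for the
law of free unitary Brownian motion \cite{B1,B2}. They are stated in Section
\ref{sec:prelim}.

Several ideas are borrowed. Proving invariance by two inequalities for an added
generator is the plan of \cite[\S5]{S}, which follows \cite{V}. Versions of
Lemma \ref{lem:free} occur in \cite[\S2]{S} and \cite[\S3]{BDJ}. Lemma
\ref{lem:extend} is a block version of a familiar argument for sofic
approximations \cite{P,DKP1}, and generation by involutions goes back to
\cite{FM}. The closest later work is that of Dykema, Kerr and Pichot
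\cite{DKP1,DKP2}, who prove the analogous theorem for a different invariant,
the sofic dimension. They also count finite subfamilies in the presence of a
generating set, and they also recover the cost of treeings by counting models.
Their method uses covering numbers, as does Jung's description of free entropy
dimension \cite{J}. We work directly with the volumes that define $\delta_0$, so
no translation to covering numbers is required.

\section{Preliminaries and Notation.}\label{sec:prelim}

\subsection{Basic notation.}
Let $\lambda$ be Lebesgue measure on $[0,1]$. We work in von Neumann algebras
containing $B=L^\infty[0,1]$, with a faithful normal trace $\tau$ extending
$\lambda$. The trace-preserving conditional expectation onto $B$ is denoted by
$E$. Unless stated otherwise, \emph{free} means $*$-free with amalgamation over
$B$. A \emph{family} is a countable, possibly finite, family $x=(x_i)_{i\in I}$
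of unitaries normalizing $B$, and $x_F=(x_i)_{i\in F}$. A \emph{polynomial} is a
non-commutative $*$-polynomial with coefficients in $B$. On operators with a
given norm bound, a polynomial is bounded and $\|\cdot\|_2$-Lipschitz, with
constants that do not depend on the ambient algebra.

Cut $[0,1]$ into $N$ equal intervals, and let $\Delta_N\subset B$ be the algebra of
functions constant on each of them. For a projection $p\in B$, let
$p^N\in\Delta_N$ be the union of the intervals on which $p$ has average greater
than $1/2$. Then $\|p^N-p\|_2\to0$, and orthogonal projections give orthogonal
projections.

\subsection{Sets of microstates.}
The same subdivision identifies $B$ with the diagonal matrices over
$L^\infty[0,1/N]$, and so embeds it in
\[
M_N\bigl(M_d(\mathbb C)\otimes L^\infty[0,1/N]\bigr).
\]
Here $E$ applies the normalized trace $\tr$ of $M_d(\mathbb C)$ to the diagonal
blocks. Let $G=G_{N,d}$ be the group of constant matrices having exactly one
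nonzero block in each row and column, that block being unitary. The block
diagonal subgroup $H=U(d)^N$ has index $N!$ and commutes with $B$. An element of
$G$ acts on $B$ by permuting the $N$ intervals. We write $\mu$ for the Haar
probability measure on powers of $G$, and $\mu_d$ for that on powers of $U(d)$.

A \emph{test} $T$ for a family $x=(x_i)_{i\in I}$ consists of finitely many
polynomials and a number $\epsilon>0$. Its set of microstates is
\[
\Gamma(x;T)=\{X\in G^I:\|E(P(X))-E(P(x))\|_2<\epsilon\text{ for all }P\text{ in }T\}.
\]
This set is open, depends on finitely many coordinates, and is invariant under
simultaneous conjugation by $H$. A test is \emph{refined} by adding polynomials
and decreasing $\epsilon$. Since $\|P(X)\|_2^2=\tau(E(P^*P(X)))$, a fine enough test
forces $\|P(X)\|_2$ to be close to $\|P(x)\|_2$.

\subsection{Volume estimates.}
Throughout, $0<t<1$ and $r=t^{1/2}$. Let $\nu_t$ be the law of free unitary
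Brownian motion at time $t$. By \cite{B1,B2}, its first moment is $e^{-t/2}$, and
$\psi(z)=\int\frac{\zeta+z}{\zeta-z}\,d\nu_t(\zeta)$ satisfies
\begin{equation}\label{eq:biane}
\frac{\psi(z)-1}{\psi(z)+1}\,e^{t\psi(z)/2}=z,\qquad |z|<1.
\end{equation}
The letters $w,w_i$ denote unitaries of law $\nu_t$ which commute with $B$ and
satisfy $E(w^k)=\tau(w^k)$ for all $k$. Note that
$\|w-1\|_2^2=2-2e^{-t/2}\le r^2$.

The theorem of Hiai and Petz \cite{HP} is used in the following form. If $O$ is a
weakly open neighborhood of a probability measure $\nu$ on the circle, and
$\Omega\subset U(d)$ is the set of unitaries with eigenvalue distribution in $O$,
then
\begin{equation}\label{eq:HP}
\liminf_{d\to\infty}\frac1{d^2}\log\mu_d(\Omega)\ge\iint\log|\zeta-\zeta'|\,d\nu(\zeta)\,d\nu(\zeta').
\end{equation}

\begin{lem}\label{lem:vol}\leavevmode
\begin{enumerate}
\item[(a)] A Borel subset of $U(d)^m$ of diameter at most $\rho$, for the
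$2$-norm of the normalized trace, has measure at most $(2\rho)^{md(d-1)}$.
\item[(b)] Given a test $T$ for $w$, for all large $d$ there is an open
conjugation-invariant set $\Omega\subset U(d)$ such that
$\mu_d(\Omega)\ge(r/5)^{d^2}$ and $\Omega^N\subset\Gamma(w;T)$ for every $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After a translation, the set lies in the ball $\|W-1\|_2\le\rho$. By Weyl's
formula the eigenvalues $\zeta_{y,a}$ of the $m$ unitaries have density
$d!^{-m}\prod_y\prod_{a<b}|\zeta_{y,a}-\zeta_{y,b}|^2$ with respect to the uniform
probability measure on the torus. On the ball, the $md(d-1)/2$ factors of this
product have average at most $4\rho^2$. Apply the inequality of arithmetic and
geometric means.

(b) The test concerns finitely many moments, so $\Omega^N\subset\Gamma(w;T)$ if $O$
is a small enough neighborhood of $\nu_t$. It remains to bound the right side of
\eqref{eq:HP}. If $a=\operatorname{Re}\psi(z)>1$, then \eqref{eq:biane} gives
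$e^{ta/2}\le\frac{a+1}{a-1}$, hence $\frac{ta}2\le\frac2{a-1}$ and $a\le1+2/r$. So the
Poisson integral of $\nu_t$ is at most $3/r$, and $\nu_t$ is at most $3/r$ times
normalized arc length. In particular $\nu_t\{\zeta':|\zeta-\zeta'|<\rho\}\le3\rho/(2r)$, and
\[
\int\log|\zeta-\zeta'|\,d\nu_t(\zeta')\ge\log r-\int_0^\infty\nu_t\{\zeta':|\zeta-\zeta'|<re^{-s}\}\,ds
\ge\log r-\tfrac32>\log(r/5).\qedhere
\]
\end{proof}

\subsection{A freeness lemma.}
We use asymptotic freeness in the following form \cite[\S2]{V}. If
$g_0,\dots,g_m$ are nonempty reduced words in independent Haar unitaries from
$U(d)$, then
\begin{equation}\label{eq:V}
\mathbb E\,|\tr(g_0A_1g_1\cdots A_mg_m)|^2\to0\qquad(d\to\infty),
\end{equation}
uniformly over deterministic contractions $A_1,\dots,A_m$ of trace zero.

\begin{lem}\label{lem:free}
Let $x^1,\dots,x^k$ be free families, and let $T$ be a test for their union $x$.
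There are tests $T_j$ for $x^j$ such that, for every $N$, all $d\ge d_0(N)$ and all
$X^j\in\Gamma(x^j;T_j)$,
\[
(X^1,K_2X^2K_2^*,\dots,K_kX^kK_k^*)\in\Gamma(x;T)
\]
with probability at least $1/2$, where the $K_j$ are independent Haar elements
of $H$.

Consequently, if the $X^j\in\Gamma(x^j;T_j)$ are random and independent, and the
laws of $X^2,\dots,X^k$ are invariant under conjugation by $H$, then
$(X^1,\dots,X^k)\in\Gamma(x;T)$ with probability at least $1/2$.
\end{lem}

\begin{proof}
Since $\Gamma(x;T)$ is invariant, we may also conjugate $X^1$ by an independent
Haar element $K_1$. By repeated centering, every polynomial is an element of $B$
plus a sum of products $P_1\cdots P_l$, where $P_a$ involves only the family
$x^{j_a}$, $j_a\ne j_{a+1}$, and $E(P_a(x))=0$. By freeness these products have
expectation zero at $x$. We must make their expectations small at the conjugated
microstates.

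Choose the $T_j$ so that all $\|E(P_a(X^{j_a}))\|_2$ are very small, and put
$C_a=P_a(X^{j_a})-E(P_a(X^{j_a}))$. As $H$ commutes with $B$, it suffices to show
that, for fixed $N$,
\begin{equation}\label{eq:alt}
\mathbb E\,\bigl\|E(K_{j_1}C_1K_{j_1}^*\cdots K_{j_l}C_lK_{j_l}^*)\bigr\|_2^2\to0\qquad(d\to\infty),
\end{equation}
uniformly over bounded $C_a$ with $E(C_a)=0$. Write $K_{j,y}$ for the blocks of
$K_j$. At a point of $[0,1/N]$, a diagonal block of the product is a sum of terms
\[
\prod_{a=1}^lK_{j_a,y_{a-1}}\,C_a(y_{a-1},y_a)\,K_{j_a,y_a}^*,\qquad y_l=y_0.
\]
If $y_{a-1}=y_a$, the block $C_a(y_{a-1},y_a)$ has trace zero. Otherwise split it
into a block of trace zero and a scalar. No letters cancel after this expansion,
because a scalar stands only between different letters $K_{j_a,y_{a-1}}$ and
$K_{j_a,y_a}^*$, and because $j_a\ne j_{a+1}$. So \eqref{eq:V} applies to every term.
Integrating over $[0,1/N]$ gives \eqref{eq:alt}.
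\end{proof}

\subsection{An approximation lemma.}

\begin{defn}
A unitary $v$ is \emph{piecewise a word} in a family $x$ if $v=\sum_kp_kg_k$,
where $(p_k)$ is a countable partition of $1$ into projections of $B$ and the
$g_k$ are words in the $x_i^{\pm1}$. Two families are \emph{orbit-equivalent} if
every member of each is piecewise a word in the other.
\end{defn}

\begin{lem}\label{lem:extend}
Suppose that each member of a family $v$ is piecewise a word in $x$. Given a test
$T$ for $(x,v)$, there is a test $T'$ for $x$ such that, for all large $N$ and all
$d$, every $X\in\Gamma(x;T')$ extends to an element $(X,V)$ of $\Gamma(x,v;T)$.
\end{lem}

\begin{proof}
Only finitely many members of $v$ occur in $T$, and each is treated in the same
way, so we write the proof for one unitary $v=\sum p_kg_k$. Fix $m$, and put
$p=\sum_{k\le m}p_k$ and $Q=\sum_{k\le m}p_kg_k$. Thus $Q$ is a polynomial with
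$Q(x)=pv$. Let $o(1)$ denote quantities that tend to zero, uniformly in $d$ and
$X$, as $T'$ is refined and $N\to\infty$.

The matrix $Y=\sum_{k\le m}p_k^Ng_k(X)$ satisfies $\|Y-Q(X)\|_2=o(1)$. It has at most
one nonzero block in each row, and its nonzero blocks are unitary. If column $y$
contains $n_y$ of them, then
\[
\frac1N\sum_yn_y(n_y-1)=\tau\bigl((Y^*Y)^2-Y^*Y\bigr)=o(1),
\]
because $Q(x)^*Q(x)$ is a projection. Deleting $o(1)N$ blocks therefore leaves at
most one in each column. Complete the result to an element $V\in G$. Then
$\|pV-Q(X)\|_2=o(1)$.

It follows that $\|E(P(X,pV))-E(P(x,pv))\|_2=o(1)$ for each $P$ in $T$. Replacing
$pV$ by $V$ and $pv$ by $v$ adds an error of at most $L\|1-p\|_2$, where $L$ depends
only on $T$. Choose $m$ first, and then $T'$ and $N$.
\end{proof}

\section{Free Dimension \texorpdfstring{$\delta_0(\cdots\btw B)$}{}.}

\begin{defn}
Let $z=(z_i)_{i\in I}$ be a family and let $F\subset I$ be finite. Take the
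unitaries $w_i$, $i\in F$, free from each other and from $z$. For a test $T$ for
$(z,w_F)$ put
\begin{align*}
\Lambda_F(z;T)&=\{(W_iZ_i)_{i\in F}:(Z,W)\in\Gamma(z,w_F;T)\}\subset G^F,\\
h_F(z,t)&=\inf_T\ \Lim\frac1{Nd^2}\log\mu(\Lambda_F(z;T)),\\
\delta_F(z)&=|F|-\liminf_{t\to0}\frac{h_F(z,t)}{\log r},\qquad\quad
\delta_0(z\btw B)=\sup_F\delta_F(z).
\end{align*}
Here $\Lim$ stands for $\limsup_{N\to\infty}\limsup_{d\to\infty}$. For
$\delta_0^\omega$ it stands for $\lim_{N\to\omega}\lim_{d\to\omega}$, where $\omega$ is a free
ultrafilter on $\mathbb N$. For $\delta_{0,\kappa}^\omega$ we also replace $\liminf_{t\to0}$ by
the limit along an ultrafilter $\kappa$ converging to $0$.
\end{defn}

Except in Proposition \ref{prop:free}, all that follows holds for each of the
three variants. The sets $\Lambda_F$ are open, and factors depending only on $N$
do not affect $h_F$. Note that $\delta_\emptyset(z)$ is $0$ or $-\infty$.

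\begin{rem}\label{rem:def}
For finite $I$, the number $h_I(z,t)$ is the entropy
$\chi((w_iz_i)_i:(w_i)_i\btw B)$ of \cite[\S3]{S}, so $\delta_I(z)$ is the free
dimension of \cite[\S5]{S}. Indeed, the substitution $V_i=W_iZ_i$ turns tests for
$(z,w)$ into tests for $(wz,w)$, and conversely. There are three further
differences of presentation. First, \cite{S} maximizes the volume over the
permutations underlying the microstates, which changes it by a factor bounded in
terms of $N$. Second, \cite{S} compares moments in measure, which is equivalent
to comparing them in $\|\cdot\|_2$ because they are uniformly bounded. Third,
\cite{S} uses the expectation onto $\Delta_N$. Replacing the coefficients of $P$
by their averages over the $N$ intervals changes $P(X)$ by $o(1)$ in
$\|\cdot\|_2$ as $N\to\infty$, uniformly in $X$ and $d$, and then $E(P(X))\in\Delta_N$.
Also $E(P(x))$ is within $o(1)$ of $\Delta_N$. So this too makes no difference.

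By Proposition \ref{prop:add}(a), the supremum defining $\delta_0(z\btw B)$ is
attained at $F=I$ when $I$ is finite. Our notation thus agrees with that of
\cite{S}.
\end{rem}

\begin{prop}\label{prop:add}
Let $j\in I\setminus F$ and $F'=F\cup\{j\}$.
\begin{enumerate}
\item[(a)] $\delta_{F'}(z)\ge\delta_F(z)$.
\item[(b)] If $q\in B$ is a projection, and $z_j$ belongs to the $*$-algebra
generated by $B$, $z_F$ and $qz_j$, then $\delta_{F'}(z)\le\delta_F(z)+\tau(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts we estimate the fibers of $\Lambda_{F'}$ over $G^F$.

(a) Fix a test $T$ for $(z,w_{F'})$. Apply Lemma \ref{lem:free} to the families
$(z,w_F)$ and $w_j$ to get tests $T_1,T_2$, and let $\Omega$ be given by Lemma
\ref{lem:vol}(b) for $T_2$. A point of $\Lambda_F(z;T_1)$ comes from some
$(Z,W_F)\in\Gamma(z,w_F;T_1)$. For large $d$, at least half of the $W_j\in\Omega^N$ satisfy
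$(Z,W_F,W_j)\in\Gamma(z,w_{F'};T)$. For these, $W_jZ_j$ lies in the fiber of
$\Lambda_{F'}(z;T)$ over the given point. Hence
\[
\mu(\Lambda_{F'}(z;T))\ge\frac{(r/5)^{Nd^2}}{2\,N!}\,\mu(\Lambda_F(z;T_1)).
\]
Thus $h_{F'}\ge h_F+\log(r/5)$. Divide by $\log r<0$ and let $t\to0$.

(b) Given a test $T_1$ for $(z,w_F)$, every test $T$ refining it has the property
that $\Lambda_{F'}(z;T)$ projects into $\Lambda_F(z;T_1)$. So $h_{F'}\le h_F$, which
settles the case $q=1$. Assume that $\theta=1-\tau(q)>0$, and write
$z_j=P(z_F,qz_j)$. Since $\|w_i-1\|_2\le r$, there is a constant $L$, depending only
on $P$, with
\[
\|w_jz_j-P((w_iz_i)_{i\in F},\,qw_jz_j)\|_2<Lr.
\]
If $T$ is fine enough and $N$ is large, every $V\in\Lambda_{F'}(z;T)$ therefore
satisfies
\[
\|V_j-P(V_F,\,q^NV_j)\|_2<Lr.
\]
Fix $V_F$, the permutation underlying $V_j$, and the blocks of $V_j$ in the rows
belonging to $q^N$. The remaining $m=N\tau(1-q^N)$ blocks are then confined to a
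subset of $U(d)^m$ of diameter at most $2Lr\sqrt{N/m}$. By Lemma \ref{lem:vol}(a),
\[
\mu(\Lambda_{F'}(z;T))\le\bigl(4Lr\sqrt{N/m}\bigr)^{md(d-1)}\,\mu(\Lambda_F(z;T_1)).
\]
Since $m/N\to\theta$, we get $h_{F'}\le h_F+\theta\log(4Lr/\sqrt\theta)$. Divide by
$\log r$ and let $t\to0$.
\end{proof}

\begin{prop}\label{prop:oe}
Orbit-equivalent families $u$ and $v$ satisfy $\delta_0(u\btw B)=\delta_0(v\btw B)$.
\end{prop}

\begin{proof}
Let $u$ and $v$ be indexed by disjoint sets $I$ and $J$, and put $z=(u,v)$. By
symmetry it suffices to show that $\delta_0(z\btw B)=\delta_0(u\btw B)$. For finite
$F_0\subset I$, Lemma \ref{lem:extend} with $x=(u,w_{F_0})$ gives
$\delta_{F_0}(z)=\delta_{F_0}(u)$. In particular $\delta_0(z\btw B)\ge\delta_0(u\btw B)$.

Now let $F\subset I\cup J$ be finite and let $\eta>0$. For $j\in F\cap J$, truncate the
expansion of $v_j$ to write it as a polynomial in $u$ plus $q_jv_j$, where $q_j\in B$
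is a projection with $\tau(q_j)<\eta$. Let $F_0\subset I$ be a finite set containing
$F\cap I$ and all indices occurring in these polynomials. Adding the elements of
$F\cap J$ to $F_0$ one at a time, we obtain from Proposition \ref{prop:add}
\[
\delta_F(z)\le\delta_{F_0\cup F}(z)\le\delta_{F_0}(z)+|F|\eta\le\delta_0(u\btw B)+|F|\eta.
\]
Let $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:free}
If $u=(u_i)_{i\in I}$ and $v=(v_j)_{j\in J}$ are finite and free from each other, then
\[
\delta_{0,\kappa}^\omega(u,v\btw B)=\delta_{0,\kappa}^\omega(u\btw B)+\delta_{0,\kappa}^\omega(v\btw B).
\]
\end{prop}

\begin{proof}
Given tests $T_1$ for $(u,w_I)$ and $T_2$ for $(v,w_J)$, any common refinement $T$
satisfies $\Lambda_{I\cup J}(u,v;T)\subset\Lambda_I(u;T_1)\times\Lambda_J(v;T_2)$. Conversely,
given $T$, apply Lemma \ref{lem:free} to the free families $(u,w_I)$ and $(v,w_J)$
to get $T_1,T_2$. For large $d$ and each $(U,V)\in\Lambda_I(u;T_1)\times\Lambda_J(v;T_2)$, at
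least half of the $K\in H$ satisfy $(U,KVK^*)\in\Lambda_{I\cup J}(u,v;T)$. Conjugation
preserves $\mu$, so Fubini's theorem gives
\[
\mu(\Lambda_{I\cup J}(u,v;T))\ge\tfrac12\,\mu(\Lambda_I(u;T_1))\,\mu(\Lambda_J(v;T_2)).
\]
The claim follows, since limits along ultrafilters are additive.
\end{proof}

\section{Computation of \texorpdfstring{$\delta_0$}{the dimension} for involutions.}

Let $R$ be a measurable equivalence relation on $[0,1]$ with countable classes
which preserves $\lambda$, and let $[R]$ be its full group. We identify
$\alpha\in[R]$ with its canonical unitary in the Feldman--Moore algebra
$W^*([0,1],R)$ \cite{FM}, and Borel sets with projections of $B$. If
$f=\Fix\alpha$ is the set of fixed points, then $E(\alpha)=f$ and $f\alpha=f$.

Let $s\in[R]$ be an involution. Put $f=\Fix s$, $q=\{\xi:\xi<s\xi\}$ and
$c(s)=\tau(q)$. The projections $f$, $q$ and $sqs$ partition $1$, and
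\begin{equation}\label{eq:inv}
s=f+qs+(qs)^*.
\end{equation}
For a permutation $\sigma\in S_N$ with $\sigma^2=1$, let $\mathcal Y(\sigma)$ be the set
of $Z\in G$ with underlying permutation $\sigma$, with $Z^2=1$, and with identity
blocks at the fixed points of $\sigma$. Such a $Z$ has a pair of blocks $A,A^*$ for
each transposition of $\sigma$. Taking these unitaries $A$ independent and Haar
distributed gives a probability measure on $\mathcal Y(\sigma)$ which is invariant
under conjugation by $H$.

\begin{lem}\label{lem:inv}
There are involutions $\sigma_N\in S_N$, with $(c(s)+o(1))N$ transpositions, such that
for every test $T$ one has $\mathcal Y(\sigma_N)\subset\Gamma(s;T)$ for all large $N$ and all $d$.
\end{lem}

\begin{proof}
Take a finite $s$-invariant partition refining $\{f,q,sqs\}$. For each atom
$p\le q$, remove $o(N)$ intervals from $p^N$ or $(sps)^N$ so that they have equally
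many. Let $\sigma_N$ exchange these two sets of intervals, for every such $p$, and
fix all other intervals. Let $f_N$ be the union of the fixed intervals. Then, in
$\|\cdot\|_2$, we have $f_N\to f$ and $\sigma_N(b)\to sbs$ for every $b$ constant on the
atoms. By running slowly through an increasing sequence of such partitions which
generates $B$, we obtain the same convergence for all $b\in B$.

For $Z\in\mathcal Y(\sigma_N)$ we have $Z^*=Z$, $ZbZ=\sigma_N(b)$ and $E(Z)=f_N$. Hence
$E(b_0Zb_1\cdots Zb_l)$ is the product $b_0\sigma_N(b_1)b_2\sigma_N(b_3)\cdots$, multiplied by
$f_N$ if $l$ is odd. This does not depend on $Z$ or $d$, and it converges to
$E(b_0sb_1\cdots sb_l)$.
\end{proof}

\begin{prop}\label{prop:inv}
Every family $s=(s_i)_{i\in I}$ of involutions in $[R]$ satisfies
\[
\delta_0(s\btw B)\le\sum_ic(s_i),
\]
with equality if the $s_i$ are free.
\end{prop}

\begin{proof}
By \eqref{eq:inv} and Proposition \ref{prop:add}(b), adding $s_i$ raises $\delta_F$ by
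at most $c(s_i)$. Since $\delta_\emptyset\le0$, the inequality follows.

Suppose that the $s_i$ are free. Fix $F$ and a test $T$ for $(s,w_F)$, and let
$J\supset F$ be a finite set containing all indices that occur in $T$. Apply Lemma
\ref{lem:free} to the one-element families $s_i$ ($i\in J$) and $w_i$ ($i\in F$).
Let $\sigma_i\in S_N$, with $m_i$ transpositions, be given by Lemma \ref{lem:inv} for
$s_i$. Let $\Omega$ be given by Lemma \ref{lem:vol}(b) for a common refinement of the
tests for the $w_i$. Choose $Z_i\in\mathcal Y(\sigma_i)$ and $W_i\in\Omega^N$ uniformly and
independently. For large $N$ and then large $d$, the tuple $(W_iZ_i)_{i\in F}$ lies
in $\Lambda_F(s;T)$ with probability at least $1/2$.

We bound the density of this tuple. The uniform distribution on $\Omega$ has a
density $\varphi\le(5/r)^{d^2}$ with respect to $\mu_d$. A fixed point of $\sigma_i$
contributes to $W_iZ_i$ one block with density $\varphi$. A transposition contributes
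a pair of blocks $(WA,W'A^*)$, whose joint density at $(V,V')$ is
\[
\int\varphi(VA^*)\,\varphi(V'A)\,d\mu_d(A)\le(5/r)^{d^2}.
\]
These $N-m_i$ contributions are independent, so the density of $W_iZ_i$ with
respect to $\mu$ is at most $N!\,(5/r)^{(N-m_i)d^2}$. Therefore
\[
\mu(\Lambda_F(s;T))\ge\frac12\prod_{i\in F}\frac{(r/5)^{(N-m_i)d^2}}{N!}.
\]
Thus $h_F(s,t)\ge\sum_{i\in F}(1-c(s_i))\log(r/5)$, and $\delta_F(s)\ge\sum_{i\in F}c(s_i)$.
\end{proof}

\section{The Dimension of an Equivalence Relation and its Cost.}

A \emph{graphing} of $R$ is a countable collection $\Phi$ of partial Borel
isomorphisms generating $R$. Its cost $C(\Phi)$ is the sum of the measures of
their domains, and $C(R)=\inf_\Phi C(\Phi)$. It is a \emph{treeing} if the graph with
one edge from $\xi$ to $\alpha\xi$, for each $\alpha\in\Phi$ and each $\xi$ in its domain,
is a tree on almost every class. Subrelations $R_j$ of $R$ form a \emph{free
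product} if, outside a null set, there is no closed path $\xi_0,\dots,\xi_l=\xi_0$
with $l\ge1$, $\xi_{a-1}\ne\xi_a$, $(\xi_{a-1},\xi_a)\in R_{j_a}$ and $j_a\ne j_{a+1}$. A free
product of singly generated relations, which is what \cite{S} calls treeable,
has a treeing: remove one edge from each finite cycle of each generator.

\begin{lem}\label{lem:rel}
If the $R_j$ form a free product, then families taken from the groups $[R_j]$ are
free.
\end{lem}

\begin{proof}
A polynomial in elements of $[R_j]$ with expectation zero is a sum of terms
$b\alpha$, where $\alpha\in[R_j]$ and $b$ vanishes on $\Fix\alpha$. An alternating product
of such terms has the form $b'\alpha'$. A fixed point of $\alpha'$ at which $b'\ne0$
would give a closed path of the excluded kind. So $E(b'\alpha')=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
If a family in $[R]$ generates $R$, then every $\alpha\in[R]$ is piecewise a word in
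it: partition $[0,1]$ according to the first word whose inverse agrees with
$\alpha^{-1}$ at the given point. So any two generating families are
orbit-equivalent, and (1) follows from Proposition \ref{prop:oe}. Moreover, any
countable generating family may be used to compute $\delta(R)$. Part (2) follows
from Proposition \ref{prop:free} and Lemma \ref{lem:rel}.

Let $\Phi$ be a graphing. For $\alpha\in\Phi$, each point moved by $\alpha$ lies in a dyadic
interval which does not contain its image. So the points moved by $\alpha$ can be
partitioned into countably many Borel sets $A$ with $A\cap\alpha A=\emptyset$. For each
such $A$ take the involution equal to $\alpha$ on $A$, to $\alpha^{-1}$ on $\alpha A$, and to
the identity elsewhere. Its value of $c$ is $\lambda(A)$. These involutions form a
family $s$ generating $R$, and Proposition \ref{prop:inv} gives
\begin{equation}\label{eq:cost}
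\delta(R)=\delta_{0,\kappa}^\omega(s\btw B)\le\sum_ic(s_i)\le C(\Phi).
\end{equation}
This proves (3).

Suppose now that $\Phi$ is a treeing. It has no loops, so $\sum c(s_i)=C(\Phi)$. Each
of its edges belongs to exactly one $s_i$. A path whose consecutive steps use
different $s_i$ therefore does not backtrack, and cannot close up. By Lemma
\ref{lem:rel} the $s_i$ are free, so equality holds throughout \eqref{eq:cost}.
Together with (3), this gives $C(\Phi)=\delta(R)\le C(R)\le C(\Phi)$, which proves (4).
\end{proof}

\subsection{Infinitely many generators.}
The proof of (3) and (4) applies equally to $\delta_0$ and $\delta_0^\omega$, and to
relations which are not finitely generated. For an infinite family $u$, our
$\delta_0(u\btw B)$ is the quantity
\[
\lim_{k\to\infty}\delta_0(u_1,\dots,u_k:u_1,u_2,\dots\btw B)
\]
proposed in \cite[\S7.1]{S}. Its invariance under orbit equivalence, which is left
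open there, is contained in Proposition \ref{prop:oe}.

\end{document}
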